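\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\FT}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Risk bounds for L\'evy processes]{An elementary proof of the risk bounds for minimum-distance estimation of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 62G05; secondary 60G51, 60E10}

\begin{document}

\begin{abstract}
Neumann and Rei{\ss} estimate the characteristics of a discretely observed L\'evy process by fitting the empirical characteristic function in a weighted $C^2$-norm. We give a short, self-contained proof of their main theorem on the risk of this estimator. The empirical characteristic function is controlled on the whole line by writing it as a gamma average, with no bracketing, chaining or truncation. All rates then follow from one deterministic inequality. The assumptions are unchanged, and the bounds hold in quadratic mean.
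\end{abstract}

\maketitle

\section{Introduction}\label{S1}

When a L\'evy process is observed on a grid of fixed mesh, its jumps are not visible individually. Its characteristics have to be recovered from an i.i.d.\ sample of an infinitely divisible law. \citet{NR09} proposed to select the characteristics whose characteristic function is closest to the empirical one in a weighted $C^2$-norm. Their main result (Theorem~4.2 there) gives rates of convergence which adapt to the unknown decay of the characteristic function. We give a simpler proof of this result.

The original proof has two parts. The first bounds the empirical characteristic function and its derivatives uniformly on $\R$. It constructs brackets by truncation and discretisation and invokes the maximal inequality for bracketing entropy \citep[Corollary~19.35]{vdV98}, itself the outcome of a chaining argument. The second part transfers this bound to the jump measure. Here the derivatives of the \emph{estimated} characteristic exponent must be controlled. This requires an exceptional event and, under polynomial decay, a second probabilistic argument on a growing frequency interval.

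\citet{KR10} extended the method to arbitrary sampling frequencies, and \citet{BT18} proved a multivariate form of the uniform bound, again by bracketing. On compact intervals, \citet[Theorem~2.2]{Gug12} has a bound which grows linearly with the length of the interval. \citet{SS15} obtain the square root of the logarithm of the length from Dudley's entropy integral, under stronger moment assumptions than ours. The elementary combination of one grid with a union bound, as in \citet{RR07}, costs a factor $\sqrt{\log n}$, which would destroy the parametric rates in the theorem.

We replace both parts of the proof. In the first, an exact averaging formula bounds the supremum over all frequencies by a single integral, whose expectation is found by Fubini's theorem. In the second, we work with the relative error of the characteristic function, so that only the \emph{true} exponent enters. No result from empirical process theory is assumed.

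Section~\ref{S2} fixes the notation. Section~\ref{S3} states the results and discusses the origin of the ideas used. The proofs are collected in Section~\ref{S4}.

\section{Notation and some standard facts}\label{S2}

Let $(X_t)_{t\ge0}$ be a real L\'evy process with $\E X_1^2<\infty$, mean $b=\E X_1$, volatility $\sigma$ and jump measure $\nu$. It is observed at $t=0,1,\dots,n$. In terms of the finite measure $\nu_\sigma(dx)=\sigma^2\delta_0(dx)+x^2\nu(dx)$, Kolmogorov's form of the L\'evy--Khintchine formula reads
\[
\phi(u)=\phi(u;b,\nu_\sigma):=\E e^{iuX_1}=e^{\Psi(u)},\qquad
\Psi(u)=iub+\int\frac{e^{iux}-1-iux}{x^2}\,\nu_\sigma(dx).
\]
Integrands of this kind are extended continuously to $x=0$. We write $\FT\mu(u)=\int e^{iux}\mu(dx)$, use the same symbol for the Fourier transform of a function, and put
\[
m:=\nu_\sigma(\R),\qquad B:=1+|b|+m.
\]
Differentiation under the integral gives
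\begin{equation}\label{2.1}
\Psi'(u)=ib+i\int\frac{e^{iux}-1}{x}\,\nu_\sigma(dx),\qquad \Psi''(u)=-\FT\nu_\sigma(u),
\end{equation}
and hence
\begin{equation}\label{2.2}
|\Psi'(u)|\le|b|+m|u|,\quad |\Psi''(u)|\le m,\quad \phi'(0)=ib,\quad -\phi''(0)=b^2+m.
\end{equation}
Taking the real part of $\Psi$, we find
\begin{equation}\label{2.3}
-\log|\phi(u)|=\int\frac{1-\cos(ux)}{x^2}\,\nu_\sigma(dx)\le\frac{mu^2}{2}.
\end{equation}

\section{The estimator and its risk}\label{S3}

\subsection{The minimum-distance fit}

Fix $\delta\ge0$ and set $w(u)=(\log(e+|u|))^{-1/2-\delta}$ and
\[
d^{(2)}(\phi_1,\phi_2):=\sum_{k=0}^2\,\sup_{u\in\R}\,w(u)\,\bigl|\phi_1^{(k)}(u)-\phi_2^{(k)}(u)\bigr|.
\]
Let $\widehat\phi_n(u)=n^{-1}\sum_{t=1}^ne^{iu(X_t-X_{t-1})}$. Following \citet{NR09}, we consider any estimators $\widehat b_n\in\R$ and $\widehat\nu_{\sigma,n}\in\mathcal M(\R)$, the set of finite non-negative Borel measures, which satisfy
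\begin{equation}\label{3.1}
d^{(2)}\bigl(\phi(\cdot\,;\widehat b_n,\widehat\nu_{\sigma,n}),\widehat\phi_n\bigr)
\le\inf_{\tilde b\in\R,\ \tilde\nu_\sigma\in\mathcal M(\R)}
d^{(2)}\bigl(\phi(\cdot\,;\widetilde b,\widetilde\nu_\sigma),\widehat\phi_n\bigr)+\kappa n^{-1/2}
\end{equation}
for some constant $\kappa\ge0$. For $s>0$ the loss is
\[
\ell_s(\widetilde\nu_\sigma,\nu_\sigma):=\sup_{f\in F_s}\Bigl|\int f\,d\widetilde\nu_\sigma-\int f\,d\nu_\sigma\Bigr|,
\]
where $F_s$ consists of the continuous $f\in L^1(\R)$ with $\int(1+|u|)^s|\FT f(u)|\,du\le1$.

\subsection{Deviations of the empirical characteristic function}

Given i.i.d.\ real random variables $Z_1,Z_2,\dots$, let
\[
C_n(u):=n^{-1/2}\sum_{t=1}^n\bigl(e^{iuZ_t}-\E e^{iuZ_1}\bigr).
\]
The following bound, proved in Section~\ref{SP1}, is our only probabilistic tool.

\begin{thm}\label{T1}
For each $\gamma>0$ there is a finite constant $c_\gamma$, depending on $\gamma$ only, with the following property. If $k\ge0$ is an integer and $\E|Z_1|^{2k+\gamma}<\infty$, then for all $n\ge1$
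\[
\E\sup_{u\in\R}\frac{|C_n^{(k)}(u)|^2}{\log(e+|u|)}\le c_\gamma\,\E\bigl[Z_1^{2k}(1+Z_1^2)^{\gamma/2}\bigr].
\]
\end{thm}

\subsection{Upper risk bounds}

We write $\|\xi\|_2=(\E|\xi|^2)^{1/2}$. The main theorem is proved in Section~\ref{SP2}.

\begin{thm}\label{T2}
Assume $\E|X_1|^{4+\gamma}<\infty$ for some $\gamma>0$, and put
\[
\tau:=\kappa+6\bigl(c_\gamma\,\E(1+X_1^2)^{2+\gamma/2}\bigr)^{1/2}.
\]
Then for all $n\ge1$ and $s>0$ the estimators in \eqref{3.1} satisfy $\|\widehat b_n-b\|_2\le\tau n^{-1/2}$ and
\begin{equation}\label{3.2}
\|\ell_s(\widehat\nu_{\sigma,n},\nu_\sigma)\|_2\le B^4(1+5\tau)\,n^{-1/2}\sup_{u\in[0,U_n]}\frac{(1+u)^{2-s}}{w(u)|\phi(u)|},
\end{equation}
where
\[
U_n:=\inf\Bigl\{u>0:\ \frac{(1+u)^2n^{-1/2}}{w(u)|\phi(u)|}\ge1\Bigr\}.
\]
Moreover, $\|\ell_s(\widehat\nu_{\sigma,n},\nu_\sigma)\|_2$ is at most of the following order as $n\to\infty$.
\begin{itemize}
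\item[\bf(a)] {\bf Gaussian part.} If $\sigma>0$, and in fact for any $\sigma\ge0$: $(\log n)^{-s/2}$.
\item[\bf(b)] {\bf Exponential decay.} If $|\phi(u)|\ge ce^{-\alpha|u|}$ on $\R$ with $c,\alpha>0$: $(\log n)^{-s}$.
\item[\bf(c)] {\bf Polynomial decay.} If $|\phi(u)|\ge c(1+|u|)^{-\beta}$ on $\R$ with $c>0$, $\beta\ge0$:
\[
\bigl[(\log n)^{1/2+\delta}n^{-1/2}\bigr]^{s/\beta}\ \text{ for }s\le\beta,\qquad n^{-1/2}\ \text{ for }s>\beta.
\]
\end{itemize}
\end{thm}

\begin{rem}
Theorems~\ref{T1} and~\ref{T2} contain Theorems~4.1 and~4.2 of \citet{NR09}. There $\delta>0$ is required, the loss $\ell_s$ is bounded in probability, and the logarithm in (c) carries the exponent $1/2+2\delta$. The constants depend continuously on $|b|$ and $\nu_\sigma(\R)$, as asserted there. The moment of order $4+\gamma$, which we display in $\tau$, enters the original constants through their Theorem~4.1. The minimax lower bounds of that paper are a separate result, which we do not revisit.
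\end{rem}

\subsection{Discussion}

The idea behind Theorem~\ref{T1} is that averaging $u\mapsto e^{iuz}$ over a gamma distributed shift multiplies it by $(1-iz)^{-\gamma/2}$. A trigonometric sum is therefore \emph{exactly} a local average of another one, whose coefficients are larger by the factors $(1-iz)^{\gamma/2}$. This costs $\gamma$ additional moments, which is just what the theorem allows, and it leaves no approximation error to be estimated.

The devices combined here are known. Writing a process as a fractional integral of a rougher one is the factorisation method of \citet{DKZ87}. Controlling a whole path by one exponential integral goes back to \citet{GRR70}. Our bound for the local averages is a form of the Donsker--Varadhan entropy inequality, used as in PAC-Bayesian proofs of uniform deviation bounds, see e.g.\ \citet{Cat16}. Symmetrisation and the Gaussian proof of \eqref{4.2} are standard. We are not aware of an earlier proof of Theorem~\ref{T1} along these lines.

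In the proof of Theorem~\ref{T2} we keep the outer frame of \citet{NR09}: the triangle inequality, the passage to $\FT\nu_\sigma=-\Psi''$, and the bound by total masses at high frequencies. Expanding in the relative error is familiar from spectral estimators, cf.\ \citet{BR06}. Here it gives one inequality, valid for every sample, which covers all three decay regimes. That $\Psi'$ is bounded in case (c) is part of Lemma~6.1 of \citet{NR09}, where the idea of the dyadic proof is credited to P.~Tankov. We read it off the classical Fourier integral for $|x|$.

\section{Proofs}\label{S4}

\subsection{Proof of Theorem~\ref{T1}}\label{SP1}

Put $\|f\|_*:=\sup_u|f(u)|(\log(e+|u|))^{-1/2}$. We apply this norm to continuous random functions only, so the suprema are measurable.

\medskip\noindent\emph{Symmetrisation.}
Let $f_t(u)=n^{-1/2}(iZ_t)^ke^{iuZ_t}$, so that $C_n^{(k)}=\sum_{t=1}^n(f_t-\E f_t)$. Take an independent copy $(\widetilde f_t)$ of $(f_t)$ and i.i.d.\ uniform signs $\eps_t$, independent of both. By Jensen's inequality and the symmetry of $f_t-\widetilde f_t$,
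\begin{equation}\label{4.1}
\E\|C_n^{(k)}\|_*^2\le\E\Bigl\|\sum_t(f_t-\widetilde f_t)\Bigr\|_*^2
=\E\Bigl\|\sum_t\eps_t(f_t-\widetilde f_t)\Bigr\|_*^2\le4\,\E\|R\|_*^2,
\end{equation}
where $R:=\sum_t\eps_tf_t$. We now fix $Z_1,\dots,Z_n$ and denote by $\E_\eps$ the expectation over the signs.

\medskip\noindent\emph{The gamma average.}
The density $g(v)=v^{\gamma/2-1}e^{-v}/\Gamma(\gamma/2)$ on $(0,\infty)$ has characteristic function $(1-iz)^{-\gamma/2}$. Thus, term by term,
\[
R(u)=\int_0^\infty D(u+v)\,g(v)\,dv,\qquad D(v):=\sum_t\eps_t(1-iZ_t)^{\gamma/2}f_t(v).
\]
For every $v$, the squared moduli of the summands of $D(v)$ add up to
\[
S^2:=\frac1n\sum_tZ_t^{2k}(1+Z_t^2)^{\gamma/2}.
\]
We may assume $S>0$, since otherwise $R=0$. Then $Y(v):=|D(v)|^2/(4S^2)$ has the form $|\sum_t\eps_tz_t|^2/4$ with $z_t\in\C=\R^2$ and $\sum_t|z_t|^2=1$. For a standard normal vector $N$ in $\R^2$ we have $e^{|z|^2/4}=\E_Ne^{\langle z,N\rangle/\sqrt2}$. Together with $\cosh x\le e^{x^2/2}$ this yields
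\begin{equation}\label{4.2}
\E_\eps e^{Y(v)}=\E_N\prod_t\cosh\bigl(\langle z_t,N\rangle/\sqrt2\bigr)\le\E_Ne^{|N|^2/4}=2.
\end{equation}
Hence, with the Cauchy density $p(v)=1/(\pi(1+v^2))$, the variable $W:=\int_\R e^{Y(v)}p(v)\,dv$ satisfies $\E_\eps W\le2$.

\medskip\noindent\emph{The uniform bound.}
For $y\in\R$ and $q>0$ we have $y\le\log q+e^y/q$, which is $x\le e^x$ at $x=y-\log q$. We apply Jensen's inequality and then this estimate with $q=g(v)/p(u+v)$. For all $u\in\R$ it follows that
\[
\frac{|R(u)|^2}{4S^2}\le\int_0^\infty Y(u+v)\,g(v)\,dv\le\int_0^\infty g(v)\log\frac{g(v)}{p(u+v)}\,dv+W.
\]
Since $1/p(u+v)\le\pi(1+|u|)^2(1+v)^2$, the last integral is at most $2\log(1+|u|)+A_\gamma$, where
\[
A_\gamma:=\int_0^\infty g(v)\log_+\bigl(\pi(1+v)^2g(v)\bigr)\,dv.
\]
This constant is finite, because its logarithmic factor is bounded by a multiple of $1+|\log v|$. As $W$ does not depend on $u$, we obtain $\|R\|_*^2\le4S^2(2+A_\gamma+W)$, and so $\E_\eps\|R\|_*^2\le4(A_\gamma+4)S^2$. Integrating over $Z_1,\dots,Z_n$ and using \eqref{4.1} proves the theorem with $c_\gamma=16(A_\gamma+4)$.\qed

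\subsection{Proof of Theorem~\ref{T2}}\label{SP2}

The amplification of errors at frequency $u$ is measured by
\[
H(u):=\frac{(1+|\Psi'(u)|)^2+m}{w(u)|\phi(u)|}.
\]
This function is deterministic and even, and $H\ge1$.

\begin{lem}\label{L1}
Let $\widetilde b\in\R$, $\widetilde\nu_\sigma\in\mathcal M(\R)$, $\widetilde\phi=\phi(\cdot\,;\widetilde b,\widetilde\nu_\sigma)$ and $\eta=d^{(2)}(\widetilde\phi,\phi)$. Then $|\widetilde b-b|\le\eta$ and
\[
|\FT\widetilde\nu_\sigma(u)-\FT\nu_\sigma(u)|\le\eta+B^2\bigl(1\wedge4\eta H(u)\bigr),\qquad u\in\R.
\]
\end{lem}

\begin{proof}
As $w(0)=1$, \eqref{2.2} gives $|\widetilde b-b|\le\eta$ and $\widetilde\nu_\sigma(\R)\le-\widetilde\phi''(0)\le b^2+m+\eta$. Therefore $|\FT\widetilde\nu_\sigma-\FT\nu_\sigma|\le b^2+2m+\eta\le B^2+\eta$, which settles the case $4\eta H(u)\ge1$.

Now let $4\eta H(u)<1$. With $\Delta=\widetilde\phi-\phi$, the relative error $r=\Delta/\phi=\Delta e^{-\Psi}$ has the derivatives
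\[
r'=\frac{\Delta'-\Psi'\Delta}{\phi},\qquad
r''=\frac{\Delta''-2\Psi'\Delta'+((\Psi')^2-\Psi'')\Delta}{\phi}.
\]
Since $|\Delta^{(k)}|\le\eta/w$ for $k=0,1,2$ and $|\Psi''|\le m$, each of $|r|,|r'|,|r''|$ is bounded by $\eta H$. In particular $|1+r(u)|\ge1/2$. If $\widetilde\Psi$ denotes the exponent of $\widetilde\phi$, then $1+r=e^{\widetilde\Psi-\Psi}$. By \eqref{2.1} we thus have, at the point $u$,
\[
|\FT\widetilde\nu_\sigma-\FT\nu_\sigma|=|(\widetilde\Psi-\Psi)''|
=\Bigl|\frac{r''}{1+r}-\Bigl(\frac{r'}{1+r}\Bigr)^2\Bigr|
\le2\eta H+4(\eta H)^2\le4\eta H.
\]
This suffices, because $B\ge1$.
\end{proof}

\noindent\emph{Proof of the general bounds.}
We apply the lemma to $(\widehat b_n,\widehat\nu_{\sigma,n})$ and write $\eta=Tn^{-1/2}$. The true parameter competes in \eqref{3.1}, so the triangle inequality gives $T\le\kappa+2n^{1/2}d^{(2)}(\widehat\phi_n,\phi)$. Theorem~\ref{T1} with $Z_t=X_t-X_{t-1}$ and $k=0,1,2$ now shows $\|T\|_2\le\tau$. This proves the bound for $\widehat b_n$.

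We have $1\wedge4\eta H\le(1+4T)(1\wedge n^{-1/2}H)$ and, since $H\ge1$, also $\eta\le T(1\wedge n^{-1/2}H)$. The lemma therefore yields
\[
|\FT\widehat\nu_{\sigma,n}(u)-\FT\nu_\sigma(u)|\le B^2(1+5T)\bigl(1\wedge n^{-1/2}H(u)\bigr),\qquad u\in\R.
\]
By Fourier inversion, $\int f\,d\mu=(2\pi)^{-1}\int\FT f(u)\FT\mu(-u)\,du$ for $f\in F_s$ and $\mu\in\mathcal M(\R)$. Consequently,
\begin{equation}\label{4.3}
\|\ell_s(\widehat\nu_{\sigma,n},\nu_\sigma)\|_2\le B^2(1+5\tau)\rho_n,\qquad
\rho_n:=\sup_{u\ge0}\frac{1\wedge n^{-1/2}H(u)}{(1+u)^s}.
\end{equation}

Only the numbers $\rho_n$ remain to be estimated. By \eqref{2.2},
\begin{equation}\label{4.4}
n^{-1/2}H(u)\le B^2Q_n(u),\qquad Q_n(u):=\frac{(1+u)^2n^{-1/2}}{w(u)|\phi(u)|},\qquad u\ge0.
\end{equation}
The function $Q_n$ is continuous and tends to infinity, so $U_n<\infty$ and $Q_n(U_n)\ge1$. For $u>U_n$ it follows that $(1+u)^{-s}\le(1+U_n)^{-s}Q_n(U_n)$. Hence $\rho_n\le B^2\sup_{u\in[0,U_n]}(1+u)^{-s}Q_n(u)$, which gives \eqref{3.2}.

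\medskip\noindent\emph{Proof of the rates (a) and (b).}
For any $V>0$, splitting the supremum in \eqref{4.3} at $V$ shows
\begin{equation}\label{4.5}
\rho_n\le V^{-s}+\sup_{u\in[0,V]}(1+u)^{-s}n^{-1/2}H(u).
\end{equation}
In case (a) take $V=(\log n/(2B))^{1/2}$, so that $|\phi|\ge n^{-1/4}$ on $[0,V]$ by \eqref{2.3}. In case (b) take $V=\log n/(4\alpha)$, so that $|\phi|\ge cn^{-1/4}$ on $[0,V]$. In both cases \eqref{4.4} bounds the supremum in \eqref{4.5} by $O(n^{-1/4})$ times a power of $\log n$. Thus $\rho_n=O(V^{-s})$, as claimed.

\medskip\noindent\emph{Proof of the rate (c).}
Recall that $\int_0^\infty(1-\cos(ux))(ux)^{-2}\,du=\pi/(2|x|)$, both sides being infinite at $x=0$. By Tonelli's theorem and \eqref{2.3},
\[
\frac\pi2\int\frac{\nu_\sigma(dx)}{|x|}=\int_0^\infty\frac{-\log|\phi(u)|}{u^2}\,du
\le\frac m2+\int_1^\infty\frac{\beta\log(1+u)-\log c}{u^2}\,du<\infty.
\]
Now \eqref{2.1} shows that $|\Psi'|\le|b|+2\int|x|^{-1}\nu_\sigma(dx)$ is bounded. Hence $H(u)\le c'B^2(1+u)^\beta/w(u)$ for $u\ge0$, with $c'$ depending only on $c$ and $\beta$.

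If $s>\beta$, then $(1+u)^{-s}H(u)$ is bounded and $\rho_n=O(n^{-1/2})$. If $0<s\le\beta$, define $V$ by $V^\beta=n^{1/2}(\log n)^{-1/2-\delta}$. Then \eqref{4.5} gives
\[
\rho_n\le V^{-s}+O\bigl(n^{-1/2}V^{\beta-s}(\log n)^{1/2+\delta}\bigr)=O(V^{-s}),
\]
which is the asserted rate.\qed

\end{document}
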